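# A short proof of the invariance of not even Khovanov homology

Claude

*Autonomous unpublished manuscript*

**Abstract.** Vaz associated to a tangle a complex in a super version of the level two KLR category. We give an elementary proof that its homotopy type is invariant under the Reidemeister moves, and that for links it categorifies the Jones polynomial. Ladders with a fixed boundary are smoothings of one square grid, and all the moves follow from one lemma about a face of that grid.

## 1. Introduction

Following Tubbenhauer [Tub], Vaz [V] writes a tangle diagram as a ladder, called an *F-form*, and attaches a complex to it. His main theorem has two assertions [V, §3.3]. The homotopy type of the complex is invariant under the Reidemeister moves, and for a link its graded Euler characteristic is the Jones polynomial.

**Previous work.**

- Vaz computes moves I and II by Gaussian elimination. For move III he refers to Putyra's thesis [P], and he postpones the signs in tensor products of complexes.
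- Schelstraete [S1] and Schelstraete–Vaz [SV] supply these signs through a theory of tensor products of "homogeneous polycomplexes". The paper [SV] proves invariance for a foam version of the construction and identifies it, for links, with odd Khovanov homology [ORS]. It relies on a non-degeneracy theorem proved by higher rewriting theory in [S2].
- Naisse–Putyra [NP] let Vaz's category act on quasi-associative bimodules over odd arc algebras, using chronological cobordisms. They obtain a tangle invariant there.

**What is new.** The theorem is Vaz's. The new proof rests on three observations.

1. The words with given boundary are the smoothings of a fixed piece of the square grid (§3).
2. Every move follows from a short lemma about one face (§4). In particular, the two sides of move III are cones on two edges of one commuting square. No simplified differentials have to be computed or compared.
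3. The non-degeneracy needed for the Euler characteristic follows from a checkerboard colouring (§6). Neither rewriting theory nor the case analysis of three-dimensional cubes in [ORS] is needed.

Sections 3 and 4 replace the whole invariance proof of [V], including its postponed parts. Section 5 treats the choice of F-form, and §6 proves the assertion about links. We do not reprove the foam basis theorem or the comparison with odd Khovanov homology.

We borrow several ideas. Circle removal and the use of cones for move III come from Bar-Natan [BN]. The sign rule is a form of the graded Koszul rule of [S1, SV], and the exterior algebra maps come from [ORS]. The term "mosaic" is from [LK].

Apart from elementary homological algebra and Kauffman's state sum for the Jones polynomial, we quote two results. One is the presentation of tangles stated in §5. The other is Tits' theorem [Ti]: a word in adjacent transpositions can be brought to any reduced word for the same permutation by commutations, braid moves and deletions of squares.

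## 2. Definitions and statement

### Vaz's category

Fix a commutative ring $\Bbbk$. A *weight* $\lambda$ is a finite sequence with entries in $\{0,1,2\}$, which we pad with 2's on the left and 0's on the right. The letter $F_i$, of *colour* $i$, replaces $(\lambda_i,\lambda_{i+1})$ by $(\lambda_i-1,\lambda_{i+1}+1)$. Words act from right to left, and we abbreviate $F_2F_1F_2$ to $212$. A word is *legal* if all entries stay in $\{0,1,2\}$. As in [V], illegal words are zero. Colours $i,j$ are *adjacent* if $|i-j|=1$ and *distant* if $|i-j|>1$.

The objects of the graded supercategory $\mathcal H(\lambda,\mu)$ are sums of shifts of words from $\lambda$ to $\mu$. Its morphisms are generated by:

- a *dot* $x$ on any letter, which is odd of degree 2;
- a *swap* $\psi\colon ij\to ji$ of consecutive letters. It has degree $-2$, $1$, $0$ for equal, adjacent, distant colours, and it is odd exactly when $i\in\{j,j+1\}$.

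Generators on disjoint sets of letters *supercommute*: $fg=(-1)^{p(f)p(g)}gf$, where $p$ is the parity. For two letters of adjacent colours, let $\theta$ be the dot on the smaller colour minus the dot on the larger. With subscripts denoting positions, the other relations are:

- **(R1)** $x^2=0$.
- **(R2)** $\psi^2=0,\ \theta,\ 1$ for equal, adjacent, distant colours.
- **(R3)** Dots, following their letters, supercommute with swaps of unequal colours. Also $\theta\psi=0$ for $\psi\colon F_{i+1}F_i\to F_iF_{i+1}$.
- **(R4)** On $ii$, $\ x_1\psi+\psi x_2=1=\psi x_1+x_2\psi$.
- **(R5)** Outside the case (R6), $\psi_1\psi_2\psi_1=\pm\psi_2\psi_1\psi_2$, with the Koszul sign for reversing the three swaps.
- **(R6)** On $iji$ with $i,j$ adjacent, $\ \psi_1\psi_2\psi_1+\psi_2\psi_1\psi_2=j-i$.

We have normalised Vaz's scalars. His relations for double strands force $r_i=1$, and rescaling the generators gives $t_{i,i\pm1}=\pm1$ and $t_{ij}=1$ otherwise.

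On $ii$, (R1) and (R4) give $x_1=x_1\psi x_2=x_2$. Call this dot $x$. The double letter $F_i^{(2)}$ is, up to shift, the image of the idempotent $x\psi$. It comes with an odd map $\iota\colon F_i^{(2)}\to F_iF_i$ and an even map $\pi\colon F_iF_i\to F_i^{(2)}$, both of degree $-1$, such that
$$\iota\pi=\psi,\qquad \pi\iota=0,\qquad \pi x\iota=1,\qquad \iota\pi x+x\iota\pi=1.$$
Hence there is a split exact sequence
$$0\to qF_i^{(2)}\xrightarrow{\ \iota\ }F_iF_i\xrightarrow{\ \pi\ }q^{-1}F_i^{(2)}\to0. \tag{1}$$
Vaz's swaps of double letters add nothing. For distant colours they are induced by swaps of single letters, and otherwise their source or target is illegal.

### The complex

Draw a word as a ladder, with $F_i$ a rung from upright $i$ to upright $i+1$. Erasing the edges labelled 0 or 2 leaves a flat tangle. Where both $F_iF_{i+1}$ and $F_{i+1}F_i$ are legal, we also allow a *crossing* $X_i^\pm$. This is a rung from upright $i$ to upright $i+2$, passing over ($+$) or under ($-$) upright $i+1$.

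An *F-form* is a legal word in the $F_i$, $F_i^{(2)}$ and $X_i^\pm$. The crossings are assigned the following complexes, in degrees 0 and 1:
$$X_i^+=[F_iF_{i+1}\xrightarrow{\psi}qF_{i+1}F_i],\qquad X_i^-=[F_{i+1}F_i\xrightarrow{\psi}qF_iF_{i+1}].$$
Each differential goes from Khovanov's 0-smoothing to his 1-smoothing.

Order the crossings of an F-form $D$, and let $p_c$ be the parity of the differential at $c$. In the cube of resolutions, multiply the edge leaving $v$ in direction $c$ by
$$(-1)^{\sum_{b<c}v_b(1+p_bp_c)}.$$
Squares then anticommute, and we get a complex $[\![D]\!]$. Another order changes the signs by a cocycle on the cube, hence by a coboundary, so it gives an isomorphic complex. If the oriented tangle has $n_+$ positive and $n_-$ negative crossings, put
$$\mathfrak F(D)=t^{-n_-}q^{n_+-2n_-}[\![D]\!],$$
where $t$ raises homological degree by one.

Vaz's complex of superfunctors is composition with $\mathfrak F(D)$, acting on a cyclotomic quotient. Homotopy equivalences over $\mathcal H(\lambda,\mu)$ therefore give homotopy equivalences of his complexes.

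If $\lambda_i>\lambda_{i+1}$, the letter $F_i^{(\lambda_i-\lambda_{i+1})}$ exchanges these two entries. A product of such letters is a *transport*. Its tangle is trivial: it only moves endpoints along the boundary.

**Theorem.**

**(a)** *The homotopy type of $\mathfrak F(D)$ is invariant under the Reidemeister moves in F-form (§4), for all orientations and inside any tangle.*

**(b)** *If $D,D'$ are any F-forms with source $\lambda$ of isotopic oriented tangles, then $\mathfrak F(TD)\simeq\mathfrak F(T'D')$ for some transports $T,T'$.*

**(c)** *For a link, the homology is a supermodule, and as a bigraded module it depends only on the link. For $\Bbbk=\mathbb Z$ its graded Euler characteristic is the Jones polynomial.*

Part (a) includes all four local equivalences that make up the proof in [V]. Transports appear in (b) because F-forms of one tangle generally end at different weights. In [V], too, the trivial tangle is represented by a transport. We do not need or claim that transports can be cancelled for tangles with endpoints. If the sources differ, translate the indices and precompose with transports from $(\dots,2,1,\dots,1,0,\dots)$.

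## 3. Words are mosaics

Fix $\lambda$ and $\mu$. Choose integers $h_i$ with $\lambda_i=1+h_{i-1}-h_i$. Then $F_i$ raises $h_i$ by one, and legality says that $|h_i-h_{i+1}|\le1$ throughout.

Call the letter that raises $h_i$ to $r$ the *rung* $(i,r)$, and say that it lies in *row* $r$. All words from $\lambda$ to $\mu$ have the same rungs. Such a word is legal exactly when, for rungs of equal or adjacent colours in different rows, the lower is applied first.

The only freedom, apart from distant swaps, is therefore the order of each pair of rungs $(i,r),(i+1,r)$. Call such a pair a *site*. Its *state* is $/$ for the order $F_iF_{i+1}$ and $\backslash$ for the other order.

Draw the rung $(i,r)$ as the segment $[i,i+1]\times\{r\}$. The sites become the four-valent vertices of a piece of the square grid, and the two states are the two smoothings. The swap that changes the state of a site is a *saddle*.

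**Lemma 1.** *Every choice of states occurs, and it determines the word up to a canonical isomorphism. Under these isomorphisms swaps are well defined, and saddles at different sites supercommute.*

*Proof.* Apply the rows in increasing order, and order each row as its states prescribe. This is possible because an oriented path has no cycles.

Two words with the same states differ by distant swaps. The resulting isomorphism is unique by (R2), (R5) and Tits' theorem. If two rungs are consecutive in both words, they can be treated as one letter throughout. By (R5), their swap is then independent of the word.

By contracting edges of the paths, we can make the rungs of each of two given sites consecutive, or make all three consecutive if the sites share a rung. In the first case the saddles act on disjoint letters. In the second case their supercommutation is (R5), whose third swap is distant and even. ∎

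A *mosaic* assigns one of $/,\backslash,+,-$ to each site. By Lemma 1 the definition of $[\![D]\!]$ applies to mosaics. F-forms without double letters are the mosaics in which no two crossings share a rung.

The following observation handles all the signs that arise from the rest of a diagram.

**Locality.** Call some crossings *outer*, and order them first. Suppose that a homogeneous map $f$ is defined for each resolution $v$ of the outer crossings and supercommutes with their saddles. Then
$$(-1)^{p(f)\sum_c p_cv_c}f$$
is a chain map between the complexes formed from the outer crossings. This operation respects sums and composition. Applied to the remaining saddles, it gives a cube of complexes whose total complex is $[\![D]\!]$. So a homotopy equivalence built from such maps remains one when the outer crossings are present. In particular, an equivalence of F-forms holds inside any longer F-form.

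## 4. The Reidemeister moves

A *face* $f$ is the square between two rungs $(i,r)$ and $(i,r+1)$. Its sites are those of its corners that are sites. A site of $f$ is *open* if its other rung is applied between the two rungs of $f$, and *closed* otherwise. The closed states form the pattern
$$\begin{matrix}/&\backslash\\ \backslash&/\end{matrix}$$
A crossing *closes* $f$ if its differential goes from open to closed, and *opens* $f$ otherwise. Thus $+$ closes at the lower left and upper right corners and opens at the other two, while $-$ does the opposite.

Let $O$ be a state in which all sites of $f$ are closed. Only distant letters separate the rungs of $f$, so we can slide one to the other. This gives a factor $F_iF_i$, which is a small circle. Let $Q$ be obtained by replacing it with $F_i^{(2)}$. The sliding does not separate the rungs of any site outside $f$. So saddles at such sites induce maps on $Q$ and supercommute with $\iota$ and $\pi$.

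Let $O_s$ be $O$ with the site $s$ opened. Write $\delta_s\colon O_s\to O$ and $m_s\colon O\to O_s$ for the saddles.

**Lemma 2 (face lemma).** *The maps $\pi\delta_s\colon O_s\to Q$ and $m_s\iota\colon Q\to O_s$ are inverse up to sign.*

*Proof.* Locally $O_s=iji$. One of $iij$ and $jii$ is $O$. The other is illegal, because $ii$ is legal only on $(2,0)$. So (R6) reads $m_s\iota\pi\delta_s=\pm1$. If $y$ is the dot on $j$, then (R2) gives $\pi\delta_sm_s\iota=\pm\pi(x-y)\iota=\pm1$, since $\pi y\iota=\pm y\pi\iota=0$. ∎

In particular, for a legal word $iji$ with $i,j$ adjacent,
$$F_iF_jF_i\cong F_jF_i^{(2)}\quad\text{or}\quad F_i^{(2)}F_j,\quad\text{whichever is legal.}\tag{2}$$

**Proposition 3.** *In each move below, the unmentioned sites of the faces involved are closed, and the rest of the mosaic is arbitrary.*

- **(0)** $O_s\cong O_u$ *for any two sites of a face.*
- **(S)** *A crossing and an open site of a face may exchange places, provided the crossing still closes, or still opens, the face. The complexes are isomorphic.*
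- **(I)** *A face with one crossing gives $tq^2Q$ if the crossing closes it and $q^{-1}Q$ if it opens it, up to homotopy.*
- **(II)** *A face with a closing crossing $s$ and an opening crossing $u$ gives $tq\,O_{su}$ up to homotopy, where $O_{su}$ has both sites open.*
- **(III)** *Let faces $f,g$ share an edge whose ends $s_2,s_3$ are crossings, one closing and one opening $f$. Let $s_1$ be another site of $f$ and $s_4$ another site of $g$. The mosaic with a closing crossing at $s_1$ and $s_4$ open is homotopy equivalent to the mosaic with $s_1$ open and a closing crossing at $s_4$. The same holds with opening crossings at $s_1,s_4$.*

*Proof.* By locality we may ignore all other crossings. We suppress the $q$-shifts, which can be read off from (1). Reversing arrows exchanges $\iota\leftrightarrow\pi$ and $\delta\leftrightarrow m$ and preserves every fact used below. So in (S), (I) and (III) it suffices to treat closing crossings.

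(0) Both objects are isomorphic to $Q$.

(S) The complexes are the cones of $\delta_s\colon O_{su}\to O_u$ and $\delta_u\colon O_{su}\to O_s$. Compose these maps with the isomorphisms $\pi\delta_u$ and $\pi\delta_s$, respectively. The results agree up to sign, by Lemma 1.

(I) The complex $[O_s\to O]$ maps onto the contractible complex $[O_s\to Q]$. This map is split in each degree, and its kernel is $\iota Q$.

(II) The complex is
$$K=[\,O_s\xrightarrow{\ d\ } O\oplus O_{su}\longrightarrow O_u\,].$$
We prove a slightly more precise statement.

> $(*)$ Let $P$ be an object placed in the middle degree. A chain map $\rho\colon K\to P$ that kills $\iota Q$ and is invertible on $O_{su}$ is a homotopy equivalence.

By Lemma 2, $[\iota Q\to O_u]$ is a contractible subcomplex of $K$, split in each degree. The map $\rho$ factors through the quotient $[O_s\to Q\oplus O_{su}]$. There it is split surjective in each degree, with kernel isomorphic to the contractible complex $[O_s\to Q]$. This proves $(*)$.

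Such a map exists with $P=O_{su}$. Writing $d=(d',d'')$, take $\rho=(-d''(\pi d')^{-1}\pi,\ 1)$.

(III) Let $K_{ab}$ be the complex of the crossings $s_2,s_3$, with $s_1$ in state $a$ and $s_4$ in state $b$. Here 0 means open and 1 means closed. By locality and Lemma 1, the saddles at $s_1$ and $s_4$ give a square of chain maps that commutes up to sign:
$$\begin{matrix}K_{00}&\xrightarrow{\ \delta_1\ }&K_{10}\\ {\scriptstyle\delta_4}\big\downarrow&&\big\downarrow{\scriptstyle\delta_4}\\ K_{01}&\xrightarrow{\ \delta_1\ }&K_{11}.\end{matrix}$$
We must compare the cones of the two maps out of $K_{00}$.

A shared site is closed for $f$ exactly when it is open for $g$. So each complex has the form $[K^0\to K^f\oplus K^g\to K^2]$, where both shared sites are closed for $f$ in $K^f$, and both are closed for $g$ in $K^g$.

Let $(d_f,d_g)$ be the first differential of $K_{11}$. By Lemma 2, $\pi_fd_f$ and $\pi_gd_g$ are invertible. Put $P=K_{11}^0$, placed in the middle degree, and define
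$$\rho=\bigl((\pi_fd_f)^{-1}\pi_f,\ -(\pi_gd_g)^{-1}\pi_g\bigr)\colon K_{11}\to P.$$
This is a chain map, because $\rho d=1-1=0$.

Now $K_{10}$ is the complex of move (II) for $f$. The map $\rho\delta_4$ kills the image of $\iota_f$, because $s_4$ is not a site of $f$ and $\pi_f\iota_f=0$. It is invertible on $K^g_{10}$, by Lemma 2 for $g$. By $(*)$, it is a homotopy equivalence $K_{10}\to P$. Symmetrically, so is $\rho\delta_1\colon K_{01}\to P$. Hence both cones are homotopy equivalent to the cone of
$$\rho\delta_4\delta_1=\pm\rho\delta_1\delta_4\colon K_{00}\to P.\qquad∎$$

**Proof of Theorem (a).** On tangles, (0) and (S) are planar isotopies, and (I)–(III) are the Reidemeister moves. In (I) a closing crossing is negative and an opening crossing is positive, whatever the orientation. In (II) the crossings have opposite signs. So the normalisation of $\mathfrak F$ cancels all the shifts.

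Here are the four local equivalences of [V] explicitly. The first is (S): on $(a,1,0,b)$, with $a\in\{1,2\}$ and $b\in\{0,1\}$,
$$23\cdot X_1^\pm\cong X_2^\pm\cdot12.\tag{3}$$
The equivalence of $X_1^\pm\cdot2$ with $1\cdot2^{(2)}$ on $(1,2,0)$ is (I). The equivalence of $X_2^\mp X_1^\pm$ with $2312$ on $(1,1,0,0)$ is (II).

For the last one, mosaics from $(1,1,1,0,0,0)$ to $(0,0,0,1,1,1)$ have three rows of two sites. List these sites by rows, from the bottom left. Any three consecutive sites are then the sites of a face. The state $/$ is open at the first and last of the three and closed at the middle one. For either sign $\epsilon$, moves (S), (III), (S) give
$$(+,/,/,+,\epsilon,/)\cong(/,/,+,+,\epsilon,/)\simeq(/,\epsilon,+,+,/,/)\cong(/,\epsilon,+,/,/,+).\tag{4}$$
For $\epsilon=-$ the two ends are Vaz's diagrams $D_L$ and $D_R$. For $\epsilon=+$ they are the two sides of the braid relation. ∎

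## 5. The choice of F-form

We use the standard presentation of tangles [FY, Tur]. Tangles are words in cups $\cup_p$, caps $\cap_p$ and crossings $\sigma_p^{\pm}$ on strands $p,p+1$. Isotopies are generated by exchanging the heights of two generators that lie side by side, and by
$$\cap_{p\pm1}\cup_p=1,\qquad \cap_{p+1}\sigma_p^\pm=\cap_p\sigma_{p+1}^\mp,\qquad \cap_p\sigma_p^\pm=\cap_p,\qquad\sigma_p^\pm\cup_p=\cup_p,$$
$$\sigma_p^\mp\sigma_p^\pm=1,\qquad \sigma_p^+\sigma^+_{p+1}\sigma^+_p=\sigma^+_{p+1}\sigma^+_p\sigma^+_{p+1}.$$
Orientations are carried along by these moves. The upside-down form of the second relation follows from it by bending strands.

We need two facts about transports.

**(T1)** *Transports with the same ends are isomorphic.* Equal entries never pass each other, and unequal ones pass at most once. So these transports are the reduced words of one permutation, and Tits' theorem applies. A braid move can occur only on $(2,1,0)$, where (2) gives
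$$1\cdot2^{(2)}\cdot1\cong1212\cong2\cdot1^{(2)}\cdot2.$$

**(T2)** *Two weights reached from $\lambda$, with equally many 1's, can be transported to a common weight.* Indeed, sort a long interval into increasing order. By then pulling in 2's from the left and 0's from the right, we can also insert any pattern of 0's and 2's among the 1's.

Consider F-forms with source $\lambda$, allowing formal shifts. Write $D\sim D'$ if $[\![TD]\!]\simeq[\![T'D']\!]$ for some transports. By (T1), (T2) and locality this is an equivalence relation. We shall let tangles act on its classes.

The *standard letters* are the cup $F_i$ on $(2,0)$, the cap $F_i$ on $(1,1)$, and the crossing $X_i^\pm$ on $(1,1,0)$. The listed entries form the letter's *window*. A tangle generator acts by transporting until there is a suitable window and then applying the standard letter.

**Lemma 4.** *This action is well defined.*

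*Proof.* A standard letter commutes, up to isomorphism, with moving a 0 leftwards or a 2 rightwards across its window. For cups and caps, these four statements are the four cases of (2). For a crossing and a 0, it is (3). For a crossing and a 2, we need
$$32\cdot1^{(2)}\cdot X_2^\epsilon\cong X_1^\epsilon\cdot3^{(2)}\cdot21\qquad\text{on }(2,1,1,0).$$
By (2), the two sides are $3121\cdot X_2^\epsilon$ and $X_1^\epsilon\cdot3231$. Their mosaics are the two ends of
$$\begin{pmatrix}/&\backslash\\ /&\epsilon\end{pmatrix}\cong\begin{pmatrix}/&\backslash\\ -\epsilon&\backslash\end{pmatrix}\cong\begin{pmatrix}\epsilon&\backslash\\ \backslash&\backslash\end{pmatrix}\cong\begin{pmatrix}\epsilon&/\\ \backslash&/\end{pmatrix}.$$
The moves are (S), (S), (0), at the faces of colours 2, 1, 3.

Given two choices of transport and window, treat each window as a single entry 1 and sort as in (T2). The commutations above turn both choices into the same standard letter at the same weight. The transports that precede it agree by (T1). Independence of the representative of the class now follows from locality. ∎

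**The relations hold.** By (T2) and Lemma 4 we may check each relation at a convenient weight.

Generators lying side by side can be given disjoint windows, and then they commute. The zigzag relations are (2) on $(1,2,0)$ and on $(2,0,1)$. In particular, $23$ acts trivially when entries $2,3,4$ are $(1,2,0)$.

Move (S) gives, on $(a,1,1,0)$,
$$23\cdot X_1^\pm\cong21\cdot X_2^\mp.\tag{5}$$
With $a=1$, this says that $X^\pm$ on $(1,1,1)$ acts as $\cap_1\sigma_2^\mp$. By (3) with $a=b=1$, it also acts as $\cap_2\sigma_1^\pm$. This proves the second relation.

The curl relations are (I) for $2\cdot X_1^\pm$ on $(1,1,0)$ and for $X_1^\pm\cdot1$ on $(2,0,0)$. The last two relations are (II) and (4). The only shifts that occur are those cancelled by the normalisation.

**Proof of Theorem (b).** It remains to see that appending any letter acts as a word for its own tangle diagram does. A letter without a crossing is standard or is a transport. For a crossing, first bring a 0 to the right of its three entries, using distant letters. Then (3), for the entries $(a,1,0)$, or (5), for the entries $(a,1,1)$, expresses its action through standard letters and transports. These replacements are planar isotopies.

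So the class of $D$ is obtained by letting a word for its tangle diagram act on the empty F-form. After normalisation, this class depends only on the oriented tangle. ∎

## 6. Links

Let $\Lambda=(\dots,2,2,0,0,\dots)$. An F-form of a link goes from $\Lambda$ to a weight $\mu$ without 1's. Vaz's cyclotomic relation says that $x^{\Lambda_i-\Lambda_{i+1}}=0$ on an initial letter $F_i$, and this already holds in $\mathcal H(\Lambda,\mu)$. Let $E$ be the transport from $\Lambda$ to $\mu$, which is his $F_{can}$. The link homology is the homology of $\operatorname{Hom}(E,\mathfrak F(D))$.

**Proposition 5.**

1. *A legal word from $\Lambda$ to $\mu$ with $c$ circles is isomorphic to $(q+q^{-1})^cE$.*
2. *$\operatorname{End}(E)$ is spanned by the identity.*
3. *No nonzero scalar annihilates that identity.*

**Proof of Theorem (c), given Proposition 5.** The complex $\operatorname{Hom}(E,\mathfrak F(D))$ replaces each summand $q^jE$ by a copy of $\Bbbk$ in degree $j$. By (T1), a transport carries $E$ to the corresponding object for the new weight. So it does not change this complex up to isomorphism, and (b) gives invariance.

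Shifting the parity of vertex $v$ by $\sum p_cv_c$ makes the differential even, so the homology is a supermodule. If the resolution $v$ has $c(v)$ circles, the Euler characteristic is
$$(-1)^{n_-}q^{n_+-2n_-}\sum_v(-q)^{|v|}(q+q^{-1})^{c(v)}.$$
This is Kauffman's state sum for the Jones polynomial, with value $q+q^{-1}$ on the unknot. ∎

### Proof of Proposition 5(1)

Let $W\colon\Lambda\to\nu$ be any legal word with $\nu_i<\nu_{i+1}$. Let $G$ be the one-letter transport of colour $i$ that ends at $\nu$. We claim that $W\cong(q+q^{-1})^mGU$ for a word $U$ with $m$ fewer circles. Iterating the claim proves (1), because the only weakly decreasing weight without 1's reachable from $\Lambda$ is $\Lambda$.

Use induction on the number of letters, counting double letters twice. Write $W=LW'$, where $L$ is a letter.

- If $L=G$, there is nothing to prove.
- If $L$ is distant from $i$, apply induction to $W'$ and commute.
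- If $L$ has adjacent colour $j$, then $L=F_j$, $G=F_i$, and $W'$ ends with entries $(0,2)$ in positions $i,i+1$. Apply induction and then $F_jF_i^{(2)}\cong F_iF_jF_i$.
- Otherwise $L=F_i$ is a cap. Write $W'=L'W''$. If $L'$ is distant, commute it past $L$ and use the second case. If $L'=F_i$, remove a circle by (1). If $L'=F_j$ is adjacent, then $W''$ ends with $(0,1)$ or $(1,2)$. Apply induction to $W''$ and then $F_iF_jF_i\cong F_i^{(2)}F_j$. ∎

### Proof of Proposition 5(2)

The object $E$ is a summand of a word $W=i_1i_1\,i_2i_2\cdots i_mi_m$, cut out by the idempotents $x\psi$ on the pairs. Up to signs and terms with fewer swaps, dots pass through swaps, the braid relations hold, and $\psi^2=0$. So $\operatorname{End}(W)$ is spanned by products of dots and one reduced word of our choice for each permutation.

Suppose that a permutation does not preserve every pair, and take the leftmost pair $ii$ that it does not preserve. Consider the nearest strand to its right that ends in that pair. This strand has colour $i$, and it crosses every strand that starts between it and the pair. So some reduced word begins by moving it next to the pair. That word passes through $iii$, which is zero.

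Only dots and swaps within pairs remain. On a pair they span the algebra generated by $x,\psi$, with $x^2=\psi^2=0$ and $x\psi+\psi x=1$. Multiplying on both sides by $x\psi$ leaves only multiples of $x\psi$. ∎

### Proof of Proposition 5(3)

We construct over $\mathbb Z$ a representation $M$ of $\mathcal H(\Lambda,\mu)$ that takes every legal word in single letters to a nonzero free abelian group. It extends to images of idempotents. By part (1), $M(E)$ is then nonzero and free, and tensoring with $\Bbbk$ proves the assertion.

For a choice of states $v$, let $M(v)$ be the exterior algebra on its circles. The generators act as follows.

- A dot multiplies on the left by the circle through its rung.
- A distant swap is the identity.
- The swap on $ii$ is the left derivative $\partial$ with respect to that small circle.
- A saddle of parity $p$ at a site $s$ acts by
$$y\longmapsto\pm(-1)^{p|y|}\,y\,\kappa,\qquad \kappa=\begin{cases}1&\text{if it merges two circles,}\\ \theta_s&\text{if it splits a circle.}\end{cases}$$

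Here $\theta_s$ is the circle through the left rung of $s$ minus the circle through its right rung. A merge takes the quotient by $\theta_s$, and a split uses any lift of $y$. So merges are surjective and splits are injective.

We give opposite saddles the same sign. Their composite, in either order, is then left multiplication by $\theta_s$. The formula also shows that a saddle supercommutes with all dots, and with $\partial$ for any small circle not passing through its site.

**Lemma 6.** *The signs can be chosen so that saddles at different sites supercommute.*

*Proof.* Varying two sites $s,u$ gives a square of states. From each corner there are two composites to the opposite corner, and they can be compared at $y=1$. Call the corner *good* if they satisfy the supercommutation rule. We first show that the composites always agree up to sign, and that one good corner with nonzero composites makes all four corners good.

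*Ordinary squares.* Suppose that whether $s$ merges or splits is independent of the state of $u$. Counting circles shows that the same holds with $s,u$ exchanged. Both composites then send 1 to $\pm\kappa_s\kappa_u$.

Let $c'a=(-1)^{pp'}bc$ express a good corner. Here $a,b$ are parallel saddles of parity $p$ at one site, and $c,c'$ are saddles of parity $p'$ at the other. Write $a^*,b^*$ for the opposite saddles, and put
$$\Delta=b^*c'-(-1)^{(p+1)p'}ca^*.$$
Opposite saddles compose to $\theta$, so $\Delta a=0$ and $b\Delta=0$. Either $a$ is surjective or $b$ is injective. Hence $\Delta=0$, and the neighbouring corner is good.

*Exceptional squares.* Otherwise there are opposite corners $v,w$, at each of which $s$ and $u$ merge the same two circles. The composites from the other two corners split a circle and merge it again, so they vanish.

Write $\theta_u=\eta_v\theta_s$ at $v$ and $\theta_u=\eta_w\theta_s$ at $w$, with $\eta_v,\eta_w=\pm1$. Let $p,p'$ be the parities of the saddles leaving $v$, and let $\varepsilon$ be the product of the four edge signs. Evaluation at 1 shows that $v$ is good when $\varepsilon\eta_w=(-1)^{pp'}$, and that $w$ is good when $\varepsilon\eta_v=(-1)^{(p+1)(p'+1)}$. These conditions are equivalent, because
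$$\eta_v\eta_w=(-1)^{p+p'+1}.$$

To see this identity, draw an arrow across each site, from the arc containing its right rung to the arc containing its left rung. The even saddle $/\to\backslash$ turns the arrow a quarter turn anticlockwise, and the odd saddle turns it clockwise. At $v$, the two arrows cut the annulus in $S^2$ between the two circles into two discs. These are bounded by the two new circles of $w$. If $\eta_v=1$, each disc lies to the left of one arrow and to the right of the other, so equal turns give $\eta_w=-1$. Reversing one arrow changes both $\eta_v$ and $\eta_w$, while reversing one turn changes only $\eta_w$. This proves the identity.

*Choice of signs.* Colour the regions of the grid graph as a checkerboard. Call a saddle *forward* if it attaches a band to the black surface. Index states by the set $S$ of sites at which the band is present.

A forward saddle splits a circle exactly when both ends of its band lie on the same black component, since a black and a white region share at most one circle. So a forward split remains a split after other forward saddles. Every $S$ can therefore be reached from $\varnothing$ by forward merges followed by forward splits, and the image of 1 along this path is nonzero. Squares commute up to sign, so every forward path gives the same image up to sign. (This is the familiar fact that an alternating diagram has Turaev genus zero.)

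Choose such an image $\omega_S\ne0$ for every $S$, and order the sites. Let $d_s$ be the forward saddle at $s$, of parity $p_s$. Fix its sign by
$$d_s\omega_S=(-1)^{p_s\sum_{u\in S,\ u<s}p_u}\,\omega_{S\cup\{s\}}.$$
In every square, the corner from which both saddles are forward is now good and has nonzero composites. Hence all corners are good. ∎

It remains to check the relations, and we may assume that their source and target are legal. Supercommutation follows from Lemma 6, the remarks before it, and the usual rules for derivatives. Relations (R1), (R3) and (R4) are immediate.

Relation (R2) is also immediate, except when the colours are adjacent and the middle word is illegal. In that case the two rungs are joined by an edge labelled 1, so $\theta=0$, as required.

In (R5), if one colour is distant from both others, the two sides are the same map. Three consecutive colours give Lemma 6. In the remaining cases, namely $iii$, $iij$ and $jii$ with $j$ adjacent, the source or the target is illegal.

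In (R6), the rung of colour $j$ shares a row with exactly one of the two rungs of colour $i$. So exactly one term survives. It splits off the small circle, differentiates, and merges. The signs cancel, and the result is multiplication by $\partial\theta_s=j-i$.

This completes the proofs of Proposition 5 and of the Theorem. ∎
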